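\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}

\title[Semilinear waves with scaling invariant damping]{A short proof of global existence for semilinear wave equations with scaling invariant damping in 3-D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lai and Zhou on global radial solutions of the 3-D semilinear wave equation with damping $\mu\varphi_t/(t+2)$ and small data in the energy space. The Liouville transformation replaces the damping by a potential. In a weighted $L^\infty$ norm this potential costs a factor of at most $3/4$, so it can be moved to the right-hand side of the free wave equation. The proof then reduces to integrating two monomials over a rectangle. With a second weight, the same argument treats non-radial $C^1\times C^0$ data for all $\mu\ge0$ and $p>\max\{p_S(3+\mu),5/3\}$.
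\end{abstract}

\maketitle

\noindent{\bf Keywords:} semilinear wave equation, scaling invariant damping, global existence, weighted $L^\infty-L^\infty$ estimate

\noindent{\bf MSC2020:} 35L71, 35L05, 35B40

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{main}
\begin{cases}
\varphi_{tt}-\Delta\varphi+\dfrac{\mu}{t+2}\,\varphi_t=|\varphi|^p,& t>0,\ x\in\R^3,\\[1mm]
t=0:\ \varphi=\eps\varphi_0,\quad \varphi_t=\eps\varphi_1,
\end{cases}
\end{equation}
where $\eps>0$ is small and
\begin{equation}\label{supp}
\operatorname{supp}\varphi_0,\ \operatorname{supp}\varphi_1\subset\{|x|\le1\}.
\end{equation}
By a global solution we mean a distributional solution in the energy class
\[
\mathcal E=C([0,\infty);H^1(\R^3))\cap C^1([0,\infty);L^2(\R^3)).
\]

The damping in \eqref{main} scales like the wave operator, and the critical power depends on $\mu$. Its expected value is $\max\{p_S(3+\mu),5/3\}$. Here $5/3$ is the Fujita exponent, and the shifted Strauss exponent $p_S(3+\mu)$ is the positive root of
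\begin{equation}\label{strauss}
(\mu+2)p^2-(\mu+4)p-2=0.
\end{equation}
The two exponents coincide at $\mu=14/5$. For blow-up at and below the expected value we refer to \cite{IS,LTW,W} and the references in \cite{LY2}. Above it, global solutions have been constructed by several methods.
\begin{center}
\small
\begin{tabular}{|c|l|c|}
\hline
$\mu=2$ & reduction to an equation without damping or mass & \cite{DLR,KS,L}\\
\hline
$1.5\le\mu<2$ & energy and Morawetz estimates (radial data, $p\le2$) & \cite{LZ}\\
\hline
$\mu\in(0,1)\cup(1,2)$ & weighted Strichartz estimates for Tricomi equations & \cite{HSZ}\\
\hline
$\mu\ge14/5$ & vector fields ($p>\max\{5/3,1+2/\mu\}$) & \cite{LY1}\\
\hline
$14/5\le\mu<3$ & hypergeometric Riemann function, then comparison & \cite{LXY,LY2}\\
\hline
\end{tabular}
\end{center}
The cases $\mu=1$ and $2<\mu<14/5$ are listed as open in \cite[Remark 1.3]{LY2}.

Our purpose is to simplify the proof of the theorem of Lai and Zhou \cite{LZ}. They interpolate between an energy estimate and a Morawetz type estimate, the latter relying on a Hardy inequality, and then control the nonlinearity by weighted Sobolev inequalities. We use only the explicit solution formulas for the \emph{free} wave equation and a single weighted supremum norm. The norm contains no derivatives, and the damped propagator never appears.

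\begin{remark}
The Liouville transformation and the null coordinates below are those of \cite{LZ}. Iteration in a weighted supremum norm, using positivity of the 3-D wave kernel, is due to John \cite{J}; see also \cite{A}, and \cite{DLR,KS} for $\mu=2$. Strauss and Tsutaya \cite{ST} absorbed a small short-range potential $V(x)$ in a norm of this type. The closest recent works are \cite{LXY,LY2}. For $14/5\le\mu<3$, Li, Xin and Yin \cite{LXY} prove radial pointwise estimates from the hypergeometric kernel, and Li and Yin \cite{LY2} use those radial solutions as majorants in Kirchhoff's formula. What we add is that the scaling invariant potential can be absorbed directly, with an explicit constant, as long as one asks for little enough decay away from the light cone. That amount of decay is still sufficient for the nonlinearity.
\end{remark}

The following statement contains the main theorem of \cite{LZ}, which is the case $1.5\le\mu<2$. No sign condition on the data is needed.

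\begin{theorem}\label{thm1}
Let $1<\mu\le2$ and $p_S(3+\mu)<p\le2$. Let $(\varphi_0,\varphi_1)\in H^1(\R^3)\times L^2(\R^3)$ be radial and satisfy \eqref{supp}. There is $\eps_0>0$ such that, for $0<\eps<\eps_0$, problem \eqref{main} has a unique global solution $\varphi\in\mathcal E$. This solution is radial.
\end{theorem}

Its proof is contained in Sections 2--4. In Section 5, which is not needed for Theorem \ref{thm1}, we change the weight and obtain the whole expected range for slightly more regular data.

\begin{theorem}\label{thm2}
Let $\mu\ge0$ and $p>\max\{p_S(3+\mu),5/3\}$. Let $(\varphi_0,\varphi_1)\in C^1(\R^3)\times C^0(\R^3)$ satisfy \eqref{supp}, with no symmetry assumed. There is $\eps_0>0$ such that, for $0<\eps<\eps_0$, problem \eqref{main} has a locally bounded global solution $\varphi\in\mathcal E$.
\end{theorem}

\section{Weighted $L^\infty-L^\infty$ estimate for the inhomogeneous wave equation}

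Write $r=|x|$ and
\[
\tau=t+2,\qquad u=\frac{\tau+r}2,\qquad v=\frac{\tau-r}2,\qquad
\Gamma=\{t\ge0,\ r\le t+1\}=\{t\ge0,\ v\ge\tfrac12\}.
\]
On $\Gamma$ we have $r=u-v\le u$ and $1\le u\le\tau\le2u$. With $\Box=\partial_t^2-\Delta$ and $\psi=\tau^{\mu/2}\varphi$, the equation in \eqref{main} becomes
\begin{equation}\label{psi}
\Box\psi=N(\psi):=-m\tau^{-2}\psi+\tau^{-\mu(p-1)/2}|\psi|^p,\qquad m=\frac{\mu(2-\mu)}4.
\end{equation}
The data of $\psi$ are $\eps(\psi_0,\psi_1)$, where $\psi_0=2^{\mu/2}\varphi_0$ and $\psi_1=2^{\mu/2}(\varphi_1+\frac\mu4\varphi_0)$. Put
\[
\nu=\Big(1+\frac\mu2\Big)(p-1)-1.
\]
The left side of \eqref{strauss} equals $2(p\nu-1)$, so
\begin{equation}\label{nu}
p>p_S(3+\mu)\iff p\nu>1.
\end{equation}

Let $L$ be the Duhamel operator of the free wave equation,
\[
LF(t,x)=\frac1{4\pi}\int_0^t(t-s)\int_{S^2}F(s,x+(t-s)\omega)\,d\omega\,ds.
\]
Clearly $|F|\le G$ implies $|LF|\le LG$. If $F\in L^1_{\rm loc}([0,\infty);L^2)$, then $LF$ is the unique solution in $\mathcal E$ of $\Box w=F$ with zero data. Inequalities between functions are understood almost everywhere.

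\begin{lemma}\label{rect}
Let $H(a,b)\ge0$ be defined for $a\ge b\ge\frac12$, and let $F=r^{-1}H(u,v)\mathbf 1_\Gamma$. Then $LF=0$ outside $\Gamma$, and on $\Gamma$
\begin{equation}\label{rectangle}
r\,LF\le\int_v^u\int_{1/2}^vH(a,b)\,db\,da.
\end{equation}
\end{lemma}

\begin{proof}
Since $F$ is radial, the formula for spherical means gives
\[
r\,LF(t,r)=\frac12\int_0^t\int_{|t-s-r|}^{t-s+r}\rho F(s,\rho)\,d\rho\,ds.
\]
Substitute $a=(s+2+\rho)/2$ and $b=(s+2-\rho)/2$, so that $d\rho\,ds=2\,db\,da$. The limits for $\rho$ become $v\le a\le u$ and $b\le v$. The integrand vanishes unless $b\ge\frac12$. Dropping the condition $s\ge0$ gives both assertions.
\end{proof}

Until the end of Section 4 we assume the hypotheses of Theorem \ref{thm1}. Then $0\le m\le\frac14$. Also $p>\frac32$, because $\nu>0$ and $\mu\le2$. Define
\[
\kappa=\min\Big\{\nu,\frac23\Big\},\qquad \Psi=(ru)^{-1/2}v^{-\kappa}\mathbf 1_\Gamma.
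\]
By \eqref{nu} and $p>\frac32$ we have $\kappa p>1$. Since $r\le u$ on $\Gamma$,
\begin{equation}\label{sandwich}
\frac ru\,v^{-\kappa}\le r\Psi\le v^{-\kappa}\quad\text{on }\Gamma.
\end{equation}

\begin{lemma}[weighted estimate]\label{key}
With $\theta=\frac34$ and a constant $B=B(\mu,p)$,
\begin{equation}\label{two}
|m|\,L(\tau^{-2}\Psi)\le\theta\Psi,\qquad L\big(\tau^{-\mu(p-1)/2}\Psi^p\big)\le B\Psi.
\end{equation}
\end{lemma}

\begin{proof}
On $\Gamma$ we have $r\tau^{-2}\Psi\le u^{-2}v^{-\kappa}$. By \eqref{rectangle} and \eqref{sandwich},
\[
r\,L(\tau^{-2}\Psi)\le\int_v^u\frac{da}{a^2}\int_0^v\frac{db}{b^\kappa}
=\frac r{uv}\cdot\frac{v^{1-\kappa}}{1-\kappa}\le3r\Psi.
\]
As $|m|\le\frac14$, this is the first inequality.

For the second, $p\le2$ gives $r^{1-p/2}\le u^{1-p/2}$. Hence on $\Gamma$
\[
r\tau^{-\mu(p-1)/2}\Psi^p\le u^{-1-\nu}v^{-\kappa p}\le u^{-1-\kappa}v^{-\kappa p}.
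\]
Using \eqref{rectangle} again, together with $1-(v/u)^\kappa\le1-v/u=r/u$, we find
\[
r\,L\big(\tau^{-\mu(p-1)/2}\Psi^p\big)
\le\int_v^u\frac{da}{a^{1+\kappa}}\int_{1/2}^\infty\frac{db}{b^{\kappa p}}
\le\frac1\kappa\,\frac ru\,v^{-\kappa}\cdot\frac{2^{\kappa p-1}}{\kappa p-1}\le Br\Psi.\qedhere
\]
\end{proof}

\section{A Sobolev type inequality for the free wave}

Let $\psi^0\in\mathcal E$ solve $\Box\psi^0=0$ with data $(\psi_0,\psi_1)$. A radial wave of finite energy may be unbounded near $r=0$. The factor $r^{-1/2}$ in $\Psi$ allows for this.

\begin{lemma}\label{free}
There is a constant $A>0$, depending on the data, such that $|\psi^0|\le A\Psi$.
\end{lemma}

\begin{proof}
D'Alembert's formula reads
\[
r\psi^0=h(t+r)-h(t-r),\qquad h(y)=\frac12\,y\psi_0(|y|)+\frac12\int_{-\infty}^yz\psi_1(|z|)\,dz.
\]
The last integrand is odd, so $h$ is supported in $[-1,1]$. Moreover $h\in H^1(\R)$, because $r\psi_1\in L^2(0,\infty)$ and
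\[
\int_0^\infty|(r\psi_0)'|^2dr=\int_0^\infty|\psi_0'|^2r^2dr
\]
(integrate by parts for smooth $\psi_0$, then use density). By the Cauchy--Schwarz inequality,
\[
r|\psi^0|\le\big(2\min\{r,1\}\big)^{1/2}\|h'\|_{L^2}.
\]
The left side vanishes unless $|t-r|\le1$, that is, unless $\frac12\le v\le\frac32$. In that region $v^\kappa\le\frac32$ and $u=r+v\le\frac52\max\{r,1\}$, so $\min\{r,1\}\le\frac52\,r/u$. Any positive $A\ge4\|h'\|_{L^2}$ will therefore do.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Let $X$ be the Banach space of measurable functions that vanish outside $\Gamma$ and have finite norm $\|\psi\|=\|\psi/\Psi\|_{L^\infty(\Gamma)}$. We look for a fixed point of
\[
\mathcal F\psi=\eps\psi^0+LN(\psi)
\]
in the ball $\|\psi\|\le\delta$, where $\delta=2A\eps/(1-\theta)$. Take $\eps$ so small that $pB\delta^{p-1}\le(1-\theta)/2$. For $\psi,\chi$ in the ball,
\[
|N(\psi)-N(\chi)|\le\Big(|m|\tau^{-2}\Psi+p\delta^{p-1}\tau^{-\mu(p-1)/2}\Psi^p\Big)\|\psi-\chi\|.
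\]
Applying $L$ and using \eqref{two}, we obtain
\[
\|\mathcal F\psi-\mathcal F\chi\|\le\big(\theta+pB\delta^{p-1}\big)\|\psi-\chi\|\le\frac{1+\theta}2\|\psi-\chi\|.
\]
By Lemma \ref{free}, $\|\mathcal F0\|\le A\eps=\frac{1-\theta}2\delta$. So $\mathcal F$ is a contraction of the ball into itself, and it has a fixed point $\psi$. The iterates $\mathcal F^k0$ are radial, hence so is $\psi$.

Since $|N(\psi)|\lesssim(r^{-1/2}+r^{-p/2})\mathbf 1_\Gamma$ and $p\le2$, we have $N(\psi)\in L^\infty_{\rm loc}([0,\infty);L^2)$. Therefore $\psi=\eps\psi^0+LN(\psi)$ belongs to $\mathcal E$ and solves \eqref{psi} with the required data. Thus $\varphi=\tau^{-\mu/2}\psi$ is a global solution of \eqref{main}.

For uniqueness, let $\chi\in\mathcal E$ solve \eqref{psi} with the same data. H\"older's inequality and $H^1\subset L^{2p}$ give $\|N(\psi)-N(\chi)\|_{L^2}\le C_T\|\psi-\chi\|_{H^1}$ at each time in $[0,T]$. The energy inequality for $\Box$ and Gronwall's lemma then give $\psi=\chi$. \qed

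\begin{remark}
The solution in \cite{LZ} is constructed in a weighted energy space, and that bound follows too. Put $\phi=r\psi$. Differentiating the formulas in the proofs of Lemmas \ref{rect} and \ref{free} gives
\[
\partial_u\phi=2\eps h'(2u-2)+\int_{\max\{1/2,\,2-u\}}^v\big(rN(\psi)\big)(u,b)\,db.
\]
The integrand is $O\big(\eps u^{-2}b^{-\kappa}+\eps u^{-1-\kappa}b^{-\kappa p}\big)$, so the integral is $O(\eps u^{-1-\kappa})$. For $\sigma=\frac14+\frac1{2p}$, the inequality $\kappa p>1$ then yields
\[
\sup_{v\ge1/2}\int_{\max\{v,\,2-v\}}^\infty u^{3\sigma}(u-v)^\sigma|\partial_u\phi|^2\,du\lesssim\eps^2.
\]
\end{remark}

\section{Proof of Theorem \ref{thm2}}

The contraction argument of Section 4 uses only $|\psi^0|\le A\Psi$ and \eqref{two} with some $\theta<1$. We verify these for a different weight under the hypotheses of Theorem \ref{thm2}.

Set
\[
\kappa_0=\frac{1-\nu}{p-1}=\frac2{p-1}-1-\frac\mu2.
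\]
From $p\nu>1$ we get $\nu>0$, $\kappa_0<\nu$ and $\kappa_0<1/p<\frac23$. From $p>\frac53$ we get $\kappa_0<2-\frac\mu2$. We may therefore fix a number $\kappa$, possibly negative, with
\begin{equation}\label{kappa}
\kappa_0<\kappa<\min\Big\{\nu,\ 2-\frac\mu2,\ \frac23\Big\}.
\end{equation}
Apart from the entry $\frac23$ and a shift by $1$, this is the interval that occurs in \cite{LXY}. Put $\lambda=(1-\kappa)(2-\kappa)$. Then
\[
\theta:=|m|/\lambda<1.
\]
Indeed, if $\mu\le2$ then $|m|\le\frac14<\frac49<\lambda$, and if $\mu>2$ then $|m|=(\frac\mu2-1)\frac\mu2<\lambda$. The new weight is
\[
\Psi=\tau^{\kappa-1}(uv)^{-\kappa}\mathbf 1_\Gamma,\qquad\text{so that}\qquad
2^{\kappa-1}u^{-1}v^{-\kappa}\le\Psi\le u^{-1}v^{-\kappa}\quad\text{on }\Gamma.
\]
Up to a constant, it is the Liouville transform of the classical self-similar solution $\tau^{1-\mu'}(\tau^2-r^2)^{(\mu'-4)/2}$ of the Euler--Poisson--Darboux equation with parameter $\mu'=4-2\kappa$.

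\smallskip
\emph{The potential.} For $u\ge v>0$ let $W(u,v)=(u-v)(u+v)^{\kappa-1}(uv)^{-\kappa}\ge0$, which equals $r\Psi$ on $\Gamma$. Differentiation gives
\[
W_u=(u+v)^{\kappa-2}u^{-\kappa-1}v^{1-\kappa}\big[(2-\kappa)u+\kappa v\big],\qquad
W_{uv}=\frac{\lambda W}{(u+v)^2}.
\]
We have $W(v,v)=0$, and $W_u(a,0+)=0$ because $\kappa<1$. By \eqref{rectangle},
\[
\lambda r\,L(\tau^{-2}\Psi)\le\int_v^u\int_0^vW_{uv}(a,b)\,db\,da=\int_v^uW_u(a,v)\,da=r\Psi.
\]
This is the first inequality in \eqref{two}.

\smallskip
\emph{The nonlinearity.} On $\Gamma$ we again have $r\tau^{-\mu(p-1)/2}\Psi^p\le u^{-1-\nu}v^{-\kappa p}$. We apply \eqref{rectangle}, using $1-y^\nu\le\max\{1,\nu\}(1-y)$ for $0\le y\le1$, and $v^{\kappa-\nu}\le b^{\kappa-\nu}$ for $b\le v$:
\[
r\,L\big(\tau^{-\mu(p-1)/2}\Psi^p\big)\lesssim\frac ru\,v^{-\nu}\int_{1/2}^vb^{-\kappa p}\,db
\le\frac ru\,v^{-\kappa}\int_{1/2}^\infty b^{-\nu-\kappa(p-1)}\,db\lesssim r\Psi.
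\]
The last integral converges because $\kappa>\kappa_0$. This is the second inequality in \eqref{two}.

\smallskip
\emph{The free wave.} Kirchhoff's formula is
\[
\psi^0(t,x)=\frac1{4\pi}\int_{S^2}\big(\psi_0+t\omega\cdot\nabla\psi_0+t\psi_1\big)(x+t\omega)\,d\omega.
\]
The set of $\omega$ with $|x+t\omega|\le1$ has measure $O(\tau^{-2})$, and it is empty unless $\frac12\le v\le\frac32$. So $\psi^0$ is supported in this region and is $O(\tau^{-1})$ there. Hence $|\psi^0|\le A\Psi$.

\smallskip
The contraction argument of Section 4 now gives $\psi=\eps\psi^0+LN(\psi)$ with $|\psi|\lesssim\eps\Psi$. On each strip $0\le t\le T$, the function $N(\psi)$ is bounded and has bounded support. Therefore $\psi\in\mathcal E$, and $\varphi=\tau^{-\mu/2}\psi$ solves \eqref{main}. \qed

\begin{remark}
The radius $1$ in \eqref{supp} can be replaced in this proof by any $R<2$. The region $\Gamma$ becomes $\{t\ge0,\ v\ge1-R/2\}$, and $\psi^0$ is supported in $|v-1|\le R/2$. After a dilation by $2$, this covers the normalization of \cite{LY2}, where the data lie in $C_0^\infty(\{|x|<1\})$ at time $1$. In particular, global existence holds in the cases $\mu=1$ and $2<\mu<14/5$ left open there.
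\end{remark}

\end{document}
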